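\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\normalfont(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The H\"older Threshold for Quasilinear Parabolic Equations]{Uniqueness and Maximal Regularity for Quasilinear Parabolic Equations: The Sharp H\"older Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
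We study $\partial_t u-\divv(A(t,x,u)\nabla u)=f$ for real elliptic coefficients that are merely uniformly continuous in $u$. We prove that $\frac12$-H\"older continuity in $x$ gives uniqueness of weak solutions, and that $\alpha$-H\"older continuity in $(t,x)$ for some $\alpha>\frac12$ gives maximal $L^p(L^q)$-regularity for data of arbitrary size. Both statements fail below $\frac12$. In particular, for $n\ge2$ and every $\beta<\frac12$ we construct $\beta$-H\"older coefficients $A(x,u)$, arbitrarily close to the identity, for which smooth data admit a continuum of $C^1$-solutions. Thus, for coefficients that are $\alpha$-H\"older in $x$ and $\beta$-H\"older in $u$, uniqueness holds in general if and only if $\max(\alpha,\beta)\ge\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

In this work we determine how much H\"older regularity the coefficients of the quasilinear problem
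\begin{equation}\label{eq:qlp}\tag{QLP}
\left\{
\begin{aligned}
\partial_t u-\divv(A(t,x,u)\nabla u)&=f &&\text{in }(0,T)\times\Omega,\\
u&=0&&\text{on }(0,T)\times\partial\Omega,\\
u(0)&=u_0
\end{aligned}
\right.
\end{equation}
must have for the problem to be well posed. Here $\Omega\subset\R^n$ is a bounded $C^2$-domain, $u$ is real-valued, and the real matrices $A(t,x,s)$ are bounded and uniformly elliptic. Weak solutions exist as soon as $A$ is continuous in $s$. Two questions remain. The first is whether they are unique. The second is whether they have \emph{maximal $L^p(L^q)$-regularity}, that is, whether for $f\in L^p(0,T;L^q(\Omega))$ and suitable $u_0$ one has
\begin{equation*}
\partial_tu\in L^p(0,T;L^q(\Omega))\quad\text{and}\quad\divv(A(t,x,u)\nabla u)\in L^p(0,T;L^q(\Omega)).
\end{equation*}

We begin with the known results on maximal regularity. For linear equations and $p=q=2$ this is a problem of Lions~\cite{Lio61}, and the decisive quantity is half a derivative of the coefficients in time. Slightly more suffices, in the H\"older scale~\cite{OS10,HO15} as well as in the Sobolev scale~\cite{DZ17}; see~\cite{AE16,AO19} for borderline conditions and~\cite{Fac18} for other $p$ and $q$. Counterexamples were found for abstract forms in~\cite{Fac17} and for differential operators in~\cite{BMV24}. Recently, Niebel~\cite{Nie26} showed that maximal regularity fails even for real scalar coefficients that are $\frac12$-H\"older continuous in time.

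A main motivation for this theory is~\eqref{eq:qlp}. If one freezes the unknown in the coefficients, then $t\mapsto A(t,\cdot,u(t))$ needs half a derivative. As $u$ has only one derivative in time, this asks for $\beta$-H\"older continuity of $A$ in $s$ with $\beta>\frac12$. Along these lines Fackler~\cite[Section~7]{Fac18} obtained strong solutions for $A=A(s)$, $p\ge2$, $q>n$, $\beta>\frac{q}{2q-n}$ and small data. Large data are left open there, and uniqueness is not asserted. For scalar coefficients $a(s)$ Kirchhoff's transformation avoids such restrictions, but it is not available for matrices.

The same exponent governs the classical uniqueness theory. Weak solutions are unique if $A$ is $\frac12$-H\"older continuous in $s$. The argument goes back to Alt and Luckhaus~\cite{AL83} and Carrillo and Chipot~\cite{CC85}; see also Otto~\cite{Ott96}. The theory of entropy solutions needs much less in $s$, but asks for coefficients that are independent of $x$ or differentiable in $x$~\cite{Car99,CP03,CK05}. For stationary equations without a zero order term, non-Lipschitz coefficients are known to destroy uniqueness~\cite{HKM94}. We know of no corresponding example for the uniformly parabolic problem~\eqref{eq:qlp}, and of no proof that the exponent $\frac12$ is needed.

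The aim of this work is to show that the half derivative in $s$ can be replaced by half a derivative in $x$, and that one of the two is needed. More precisely, we prove the following for coefficients that are uniformly continuous in $s$.
\begin{enumerate}
\item If $A$ is $\frac12$-H\"older in $x$, then weak solutions are unique and satisfy the $L^1$-contraction principle (Theorem~\ref{thm:unique}).
\item If $A$ is $\alpha$-H\"older in $(t,x)$ for some $\alpha>\frac12$, then one has maximal $L^p(L^q)$-regularity for all $p,q\in[2,\infty)$ with $\frac2p+\frac nq<2$, without any smallness of the data (Theorem~\ref{thm:mr}). This covers every uniformly continuous $A=A(s)$.
\item For $n\ge2$ and every $\beta<\frac12$ there are $\beta$-H\"older coefficients $A(x,s)$ for which smooth data admit a continuum of $C^1$-solutions (Theorem~\ref{thm:nonunique}). Maximal regularity fails below $\frac12$ as well (Theorem~\ref{thm:nomr}).
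\end{enumerate}
In (b) the frozen coefficients $A(t,x,u(t,x))$ need not have any fractional smoothness, so the linear results quoted above do not apply. In contrast to~\cite{Fac18}, we use real solutions and a $C^2$-boundary.

Several ideas are borrowed. The proof of (a) uses Kru\v{z}kov's doubling of variables~\cite{Kru70} in the spirit of~\cite{Car99}. The new point is that the doubled identity can be read in two ways, and that one reading controls the error term of the other. In (b) we test with solutions of an equation in non-divergence form, a device familiar from nonlinear diffusion (see for instance~\cite{PS97}), and we spend half a time derivative of the test function as in~\cite{DZ17}. Behind (c) is the phenomenon found by Whitney~\cite{Whi35} of a function that is not constant on an arc of critical points; see~\cite{Nor89} for quasi-arcs. For us it takes the form of a continuous vector field that vanishes on a fractal curve and yet carries mass across it. The threshold resembles the one for stochastic differential equations~\cite{YW71,Bar82}.

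The paper is organized as follows. Section~\ref{sec:identity} fixes the setting and records an identity used in both positive results. Sections~\ref{sec:unique} and~\ref{sec:mr} treat uniqueness and maximal regularity. The counterexample to uniqueness is built in Section~\ref{sec:nonunique}. In Section~\ref{sec:optimal} we show that the exponents are optimal and list the cases that remain open.

\section{The Double Divergence Identity}\label{sec:identity}

In this section we fix our notion of solution and write differences of fluxes in divergence form. We put $Q=(0,T)\times\Omega$ and abbreviate $L^p(0,T;L^q(\Omega))$ by $L^p(L^q)$. The divergence of a matrix field is taken row by row, $M:N=\sum_{i,j}M_{ij}N_{ij}$, and $(\nabla\psi)_{ij}=\partial_j\psi_i$ for vector fields $\psi$.

\begin{definition}
A measurable map $A\colon\R\times\R^n\times\R\to\R^{n\times n}$ is \emph{admissible} if there are $\lambda,\Lambda>0$ and a non-decreasing function $\omega$ with $\omega(0+)=0$ such that for all values of the arguments
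\begin{equation*}
|A|\le\Lambda,\qquad A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad|A(t,x,s)-A(t,x,r)|\le\omega(|s-r|).
\end{equation*}
The \emph{flux} of a function $u$ is $F_u=A(t,x,u)\nabla u$. For $f\in L^2(Q)$ and $u_0\in L^2(\Omega)$, a \emph{weak solution} of~\eqref{eq:qlp} is a function
\begin{equation*}
u\in L^2(0,T;H^1_0(\Omega))\cap W^{1,2}(0,T;H^{-1}(\Omega))
\end{equation*}
with $\partial_tu-\divv F_u=f$ and $u(0)=u_0$.
\end{definition}

Weak solutions lie in $C([0,T];L^2(\Omega))$. Their existence is standard.

\begin{proposition}\label{prop:existence}
For admissible $A$ and all $f\in L^2(Q)$, $u_0\in L^2(\Omega)$ there exists a weak solution of~\eqref{eq:qlp}.
\end{proposition}
\begin{proof}
For $v\in L^2(Q)$ let $Sv$ be Lions' solution of the linear problem with coefficients $A(t,x,v)$. Its norm in the solution space is bounded independently of $v$. By the Aubin--Lions lemma, the range of $S$ is relatively compact in $L^2(Q)$. If $v_k\to v$, then the coefficients converge in measure, so every weak limit point of $(Sv_k)$ solves the linear problem for $v$. Hence $S$ is continuous, and Schauder's theorem gives a fixed point.
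\end{proof}

For a function $B$ on $\R^n\times\R$ and functions $u,v$ on $\Omega$ we write
\begin{equation*}
[B]_{u,v}(x)=\int_0^1B\bigl(x,v(x)+\theta(u(x)-v(x))\bigr)\,d\theta.
\end{equation*}

\begin{lemma}\label{lem:identity}
Let $B\colon\R^n\times\R\to\R^{n\times n}$ and $\nabla_xB$ be bounded and continuous, and let $q\in[2,\infty)$. For $u,v\in W_0^{1,q}(\Omega)$ and $\psi\in W^{1,q'}(\Omega;\R^n)$ one has
\begin{equation*}
\int_\Omega\bigl(B(x,u)\nabla u-B(x,v)\nabla v\bigr)\cdot\psi
=-\int_\Omega(u-v)\bigl([B]_{u,v}:\nabla\psi+[\divv_xB]_{u,v}\cdot\psi\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\mathbf B(x,s)=\int_0^sB(x,r)\,dr$. By the chain rule, the entries of $\mathbf B(x,u)$ lie in $W_0^{1,q}(\Omega)$ and
\begin{equation*}
B(x,u)\nabla u=\divv\bigl(\mathbf B(x,u)\bigr)-(\divv_x\mathbf B)(x,u).
\end{equation*}
Subtract the same formula for $v$, use $\mathbf B(x,u)-\mathbf B(x,v)=(u-v)[B]_{u,v}$ and its analogue for $\divv_x\mathbf B$, and integrate by parts.
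\end{proof}

The point is that no derivative of $B$ in $s$ appears.

\section{Uniqueness of Weak Solutions}\label{sec:unique}

In this section we prove the $L^1$-contraction principle under the assumption
\begin{equation}\label{eq:half}
|A(t,x,s)-A(t,y,s)|\le L|x-y|^{1/2}.
\end{equation}
Throughout, $A$ is admissible, and $u$ and $v$ are weak solutions for the data $(f,u_0)$ and $(g,v_0)$. We put
\begin{equation*}
w=u-v,\qquad F=\mathbf 1_{\{w>0\}}(F_u-F_v).
\end{equation*}
If $A_1$ has ellipticity constant $\lambda$, then Young's inequality gives
\begin{equation}\label{eq:young}
(A_1\xi_1-A_2\xi_2)\cdot(\xi_1-\xi_2)\ge-\frac1{4\lambda}|A_1-A_2|^2|\xi_2|^2.
\end{equation}
For $\eps>0$ we fix a convex $\eta_\eps\in C^2(\R)$ with $\eta_\eps=0$ on $(-\infty,0]$, $\eta_\eps'=1$ on $[\eps,\infty)$ and $\eta_\eps''\le2/\eps$. We start with an interior inequality of Kato type.

\begin{proposition}\label{prop:kato}
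If~\eqref{eq:half} holds, then $\partial_tw_+-\divv F\le(f-g)_+$ in $\mathcal D'(Q)$.
\end{proposition}
\begin{proof}
Fix $e\in\R^n$ with $|e|=2$ and $0\le\rho\in C_c^\infty(B(e,1))$ with integral one. Let $0\le\zeta\in C_c^\infty(Q)$. For small $\delta>0$ choose $\eps\in(0,\delta^2]$ with $\omega(\eps)^2\le\delta$, and put
\begin{equation*}
\rho_\delta=\delta^{-n}\rho(\cdot/\delta),\qquad\Phi=\zeta(t,x)\rho_\delta(x-y),\qquad U=u(t,x)-v(t,y).
\end{equation*}
We write $\eta,\eta',\eta''$ for $\eta_\eps$ and its derivatives evaluated at $U$. In the following integrals over $(0,T)\times\Omega\times\Omega$, the functions $u,F_u,f$ are evaluated at $(t,x)$, and $v,F_v,g$ at $(t,y)$.

The function $U$ has a square integrable gradient in $(x,y)$ and solves $\partial_tU=\divv_xF_u-\divv_yF_v+f-g$. Testing with $\eta'\Phi$, which is justified by mollifying in time, gives
\begin{equation}\label{eq:doubled}
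\int F_u\cdot\nabla_x(\eta'\Phi)-F_v\cdot\nabla_y(\eta'\Phi)=R_\delta\coloneqq\int\eta\,\partial_t\Phi+(f-g)\eta'\Phi.
\end{equation}
The numbers $R_\delta$ stay bounded as $\delta\to0$. We read~\eqref{eq:doubled} in two ways. Expanding the left hand side, we get
\begin{equation}\label{eq:first}
\int\eta''\Phi\,(F_u\cdot\nabla u+F_v\cdot\nabla v)=R_\delta-\int\eta'\rho_\delta F_u\cdot\nabla\zeta-\int\eta'\zeta\,(F_u+F_v)\cdot\nabla\rho_\delta.
\end{equation}
On the other hand, $F_u$ does not depend on $y$ and $F_v$ does not depend on $x$. So the left hand side of~\eqref{eq:doubled} equals $\int(F_u-F_v)\cdot(\nabla_x+\nabla_y)(\eta'\Phi)$. On the support of $\eta''\Phi$ we have $|A(t,x,u)-A(t,y,v)|^2\lesssim\delta$. Hence, by~\eqref{eq:young},
\begin{equation}\label{eq:second}
R_\delta-\int\eta'\rho_\delta(F_u-F_v)\cdot\nabla\zeta=\int\eta''\Phi\,(F_u-F_v)\cdot(\nabla u-\nabla v)\ge-C\delta I_\delta,
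\end{equation}
where $I_\delta=\int\eta''\Phi|\nabla v|^2$.

We now estimate $I_\delta$ by means of~\eqref{eq:first}. Substitute $y=x-\delta z$ and let
\begin{equation*}
\theta_\delta(t,x,z)=\eta_\eps'\bigl(u(t,x)-v(t,x-\delta z)\bigr).
\end{equation*}
By ellipticity and the continuity of translations in $L^1$,
\begin{equation}\label{eq:I}
\lambda\delta I_\delta\le\biggl|\int_Q\int_{\R^n}\theta_\delta\,\zeta\,(F_u+F_v)(t,x)\cdot\nabla\rho(z)\,dz\,d(t,x)\biggr|+o(1).
\end{equation}
Almost everywhere on $\{w=0\}$ we have $\nabla u=\nabla v$ and $F_u=F_v$. Consider the set
\begin{equation*}
N_e=\Bigl\{(t,x)\in Q:\ w=0,\ \nabla v\ne0,\ \Bigl|e-2\frac{\nabla v}{|\nabla v|}\Bigr|\ge1\Bigr\}.
\end{equation*}
Its complement consists of three parts.
\begin{itemize}
\item On $\{w\ne0\}$ we have $\theta_\delta\to\mathbf 1_{\{w>0\}}$ in measure.
\item On $\{w=0,\nabla v=0\}$ both fluxes vanish.
\item On the remaining part, $w=0$ and $\nabla v\cdot z>0$ for all $z\in B(e,1)$. There $U/\delta\to\nabla v\cdot z$ in measure, and since $\eps/\delta\to0$ we get $\theta_\delta\to1$ in measure.
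\end{itemize}
The limits do not depend on $z$, and $\int\nabla\rho=0$. Therefore only $N_e$ contributes to~\eqref{eq:I} in the limit, and
\begin{equation*}
\limsup_{\delta\to0}\delta I_\delta\le C\int_{N_e}|\nabla v|\zeta.
\end{equation*}

Next we let $\delta\to0$ in~\eqref{eq:second}. Because $F_u=F_v$ on $\{w=0\}$, the flux term converges to $\int_QF\cdot\nabla\zeta$. Further, $\limsup R_\delta\le\int_Qw_+\partial_t\zeta+(f-g)_+\zeta$. This shows that the distribution $m=(f-g)_+-\partial_tw_++\divv F$ satisfies
\begin{equation*}
m\ge-C\mathbf 1_{N_e}|\nabla v|.
\end{equation*}
So $m$ is a Radon measure whose negative part is concentrated on $N_e$. This holds for every $e$ with $|e|=2$, and finitely many of the sets $N_e$ have empty intersection. Hence $m\ge0$.
\end{proof}

It remains to show that no mass enters through the boundary. Let $d=\dist(\cdot,\partial\Omega)$, $\Omega_r=\{x\in\Omega:d(x)<r\}$ and $\zeta_r=1-(1-d/r)_+^3$. For small $r$ we have $\zeta_r\in C^2(\overline\Omega)\cap H_0^1(\Omega)$.

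\begin{lemma}\label{lem:boundary}
If~\eqref{eq:half} holds, then for small $r$ and almost every $t$
\begin{equation*}
\int_\Omega F\cdot\nabla\zeta_r\ge-C\bigl(\norm{\nabla u}_{L^2(\Omega_r)}+\norm{\nabla v}_{L^2(\Omega_r)}\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Let $B$ be the mollification of $A(t,\cdot,\cdot)$ in $x$ at scale $r$. Then $B$ is elliptic, $|A-B|\lesssim r^{1/2}$ and $|\nabla_xB|\lesssim r^{-1/2}$. With $\tilde u=\max(u,v)$ we have $F=F_{\tilde u}-F_v$ and $\tilde u-v=w_+$. Lemma~\ref{lem:identity} and $|\nabla\zeta_r|\lesssim r^{-1}\mathbf 1_{\Omega_r}$ give
\begin{equation*}
\int_\Omega F\cdot\nabla\zeta_r\ge-\int_{\Omega_r}w_+[B]_{\tilde u,v}:D^2\zeta_r-C\int_{\Omega_r}\bigl(r^{-3/2}w_++r^{-1/2}(|\nabla u|+|\nabla v|)\bigr).
\end{equation*}
As $\zeta_r$ is a concave function of $d$, we have $[B]_{\tilde u,v}:D^2\zeta_r\le C/r$. Now use $\int_{\Omega_r}w_+\lesssim r\int_{\Omega_r}|\nabla w|$, the Cauchy--Schwarz inequality and $|\Omega_r|\lesssim r$.
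\end{proof}

We come to the main result of this section. Case (b) is the classical one and is included for later use.

\begin{theorem}\label{thm:unique}
Let $A$ be admissible and suppose that one of the following holds.
\begin{enumerate}
\item $A$ is $\frac12$-H\"older continuous in $x$, uniformly in $(t,s)$.
\item $A$ is $\frac12$-H\"older continuous in $s$, uniformly in $(t,x)$.
\end{enumerate}
Then weak solutions $u$ and $v$ for the data $(f,u_0)$ and $(g,v_0)$ satisfy
\begin{equation*}
\norm{(u-v)_+(t)}_{L^1}\le\norm{(u_0-v_0)_+}_{L^1}+\int_0^t\norm{(f-g)_+(r)}_{L^1}\,dr\qquad(0\le t\le T).
\end{equation*}
In particular, \eqref{eq:qlp} has exactly one weak solution.
\end{theorem}
\begin{proof}
(a) By density, Proposition~\ref{prop:kato} may be tested with $\zeta_r(x)$ times a non-negative test function in time. Since $w\in C([0,T];L^2)$, this yields
\begin{equation*}
\int_\Omega w_+(t)\zeta_r+\int_0^t\!\!\int_\Omega F\cdot\nabla\zeta_r\le\int_\Omega w_+(0)\zeta_r+\int_0^t\!\!\int_\Omega(f-g)_+\zeta_r.
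\end{equation*}
Let $r\to0$ and use Lemma~\ref{lem:boundary}.

(b) Test the equation for $w$ with $\eta_\eps'(w)$. By~\eqref{eq:young},
\begin{align*}
-\int_0^t\!\!\int_\Omega\eta_\eps''(w)(F_u-F_v)\cdot\nabla w
&\le C\int_Q\eta_\eps''(w)\,|A(t,x,u)-A(t,x,v)|^2|\nabla v|^2\\
&\lesssim\int_{\{0<w<\eps\}}|\nabla v|^2,
\end{align*}
and this tends to zero as $\eps\to0$.
\end{proof}

\begin{remark}\label{rem:pair}
The proof of (b) uses the estimate $|A(t,x,u)-A(t,x,v)|^2\le C|u-v|$ only for the two solutions at hand.
\end{remark}

\section{Maximal Regularity under Continuity in the Unknown}\label{sec:mr}

In this section we estimate difference quotients of $u$ in time. We need three known facts on linear equations. Part (a) is the De Giorgi--Nash theorem~\cite[Theorems~III.7.1 and~III.10.1]{LSU68}. For (b) see~\cite{DK18}, and for (c) see~\cite{DHP07}.

\begin{proposition}\label{prop:linear}
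Let $a\colon\overline Q\to\R^{n\times n}$ be measurable with $|a|\le\Lambda$ and $a\xi\cdot\xi\ge\lambda|\xi|^2$, and let $p,q\in[2,\infty)$.
\begin{enumerate}
\item Let $\frac2p+\frac nq<2$ and $f\in L^p(L^q)$, and let $u_0\in C^\gamma(\overline\Omega)$ with $\gamma>0$ vanish on $\partial\Omega$. Then the weak solution of $\partial_tu-\divv(a\nabla u)=f$, $u(0)=u_0$ is H\"older continuous on $\overline Q$. The exponent and the norm depend on $a$ only through $\lambda$ and $\Lambda$, and on the data only through their norms.
\item Let $a$ be continuous and $g\in L^p(W^{-1,q})$. Then the weak solution of $\partial_tu-\divv(a\nabla u)=g$, $u(0)=0$ satisfies $\norm{u}_{L^p(W_0^{1,q})}\le C\norm g_{L^p(W^{-1,q})}$.
\item Let $a$ be continuous and $g\in L^{p'}(L^{q'})$. Then $-\partial_t\phi-a:D^2\phi=g$, $\phi(T)=0$ has a unique solution in $W^{1,p'}(L^{q'})\cap L^{p'}(W^{2,q'}\cap W_0^{1,q'})$, and its norm is at most $C\norm g_{L^{p'}(L^{q'})}$.
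\end{enumerate}
\end{proposition}

By a Neumann series, the constants in (b) and (c) are locally bounded functions of $a\in C(\overline Q)$. By the Arzel\`a--Ascoli theorem they are therefore uniform over equicontinuous families of coefficients.

For the rest of this section we assume that for some $\alpha\in(\frac12,1]$
\begin{equation}\label{eq:alpha}
|A(t,x,s)-A(t',x',s)|\le L(|t-t'|+|x-x'|)^\alpha.
\end{equation}
We fix $p,q\in[2,\infty)$ and put
\begin{equation*}
D=W^{2,q'}(\Omega)\cap W_0^{1,q'}(\Omega),\qquad\mathbb E=W^{1,p'}(\R;L^{q'}(\Omega))\cap L^{p'}(\R;D).
\end{equation*}
By the trace method, $\mathbb E$ embeds into $C_b(\R;Y)$ for $Y=(D,L^{q'}(\Omega))_{1/p',p'}$. The inequality $\norm{\nabla\varphi}_{L^{q'}}^2\lesssim\norm\varphi_{L^{q'}}\norm\varphi_D$ and H\"older's inequality in time give
\begin{equation}\label{eq:halfder}
\norm{\nabla\phi(\cdot+r)-\nabla\phi}_{L^{p'}(\R;L^{q'})}\lesssim|r|^{1/2}\norm\phi_{\mathbb E}.
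\end{equation}

The next lemma does not use the equation. Let $u\in L^p(-3,T+1;W_0^{1,q}(\Omega))$ and $h\in(0,1)$. We write $D_hu=(u(\cdot+h)-u)/h$ and
\begin{equation*}
w=D_hu,\qquad y(\tau)=\norm w_{L^p(-3,\tau;L^q)},\qquad G=\norm{\nabla u}_{L^p(-3,T+1;L^q)}.
\end{equation*}
For a bounded continuous coefficient $B(t,x,s)$ let $\overline B(t,\cdot)=[B(t,\cdot,\cdot)]_{u(t+h),u(t)}$. For vector fields $\psi\in L^{p'}(\R;W^{1,q'})$ supported in $[-3,T]$ we define
\begin{equation*}
E_B(\psi)=\iint D_h\bigl(B(t,x,u)\nabla u\bigr)\cdot\psi+w\,\overline B:\nabla\psi.
\end{equation*}
By Lemma~\ref{lem:identity}, this functional vanishes if $B$ depends only on $s$.

\begin{lemma}\label{lem:error}
Let $A$ be admissible with~\eqref{eq:alpha}. Let $\tau\in[-1,T]$ and let $\phi\in\mathbb E$ be supported in $[-2,\tau]$. Then for all $m\in\mathbb N$ and $\sigma\in(0,1)$
\begin{equation*}
|E_A(\nabla\phi)|\le C\norm\phi_{\mathbb E}\Bigl(\bigl(2^{m(1/2-\alpha)}+2^m\sigma^{1/2}\bigr)y(\tau)+2^m\bigl(y(\tau-\sigma)+G\bigr)\Bigr),
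\end{equation*}
where $C$ does not depend on $u$, $h$, $\tau$, $m$ or $\sigma$.
\end{lemma}
\begin{proof}
We use two estimates for vector fields $\psi$ supported in $[-3,\tau]$. Their norms are taken in $L^{p'}(\R;L^{q'})$. First, if $B$ is smooth in $(t,x)$, then Lemma~\ref{lem:identity}, applied to $u(t+h)$ and $u(t)$, gives
\begin{equation*}
E_B(\psi)=\iint\Bigl((D_hB)(t,x,u(t+h))\nabla u(t+h)-w\,\overline{\divv_xB}\Bigr)\cdot\psi.
\end{equation*}
Here $D_hB$ is the difference quotient in the first variable of $B$. Hence
\begin{equation}\label{eq:E1}
|E_B(\psi)|\lesssim\norm{\nabla_{t,x}B}_\infty\Bigl(G\norm\psi+\iint|w||\psi|\Bigr).
\end{equation}
Secondly, moving $D_h$ onto $\psi$ in the definition of $E_B$, we obtain
\begin{equation}\label{eq:E2}
|E_B(\psi)|\lesssim\norm B_\infty\bigl(G\norm{\partial_t\psi}+y(\tau)\norm{\nabla\psi}\bigr).
\end{equation}

Assume $\norm\phi_{\mathbb E}=1$ and let $\psi=\nabla\phi$. Let $A_k$ be the mollification of $A$ in $(t,x)$ at scale $2^{-k}$, and $B_k=A_{k+1}-A_k$. By~\eqref{eq:alpha},
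\begin{equation*}
\norm{B_k}_\infty\lesssim2^{-k\alpha},\qquad\norm{\nabla_{t,x}B_k}_\infty\lesssim2^{k(1-\alpha)}.
\end{equation*}
For fixed $h$, the number $E_B(\psi)$ is linear and continuous in $B$ for the supremum norm. So $E_A(\psi)=E_{A_m}(\psi)+\sum_{k\ge m}E_{B_k}(\psi)$.

The averages $\psi_k=2^k\int_0^{2^{-k}}\psi(\cdot+r)\,dr$ are supported in $[-3,\tau]$. By~\eqref{eq:halfder},
\begin{equation*}
\norm{\psi-\psi_k}\lesssim2^{-k/2},\qquad\norm{\partial_t\psi_k}\lesssim2^{k/2},\qquad\norm{\nabla\psi_k}\lesssim1.
\end{equation*}
We apply~\eqref{eq:E1} to $\psi-\psi_k$ and~\eqref{eq:E2} to $\psi_k$ and get
\begin{equation*}
|E_{B_k}(\psi)|\lesssim2^{k(1/2-\alpha)}(y(\tau)+G).
\end{equation*}
This is summable over $k\ge m$ because $\alpha>\frac12$.

For $A_m$ we use~\eqref{eq:E1} and $\norm{\nabla_{t,x}A_m}_\infty\lesssim2^m$. On $(\tau-\sigma,\tau)$ we have $\psi=\psi-\psi(\cdot+\sigma)$. Thus~\eqref{eq:halfder} gives $\iint|w||\psi|\lesssim y(\tau-\sigma)+\sigma^{1/2}y(\tau)$, and the claim follows.
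\end{proof}

We can now prove maximal regularity. The condition on the initial value is that for some $K\ge0$
\begin{equation}\label{eq:initial}
\Bigl|\int_\Omega A(0,x,u_0)\nabla u_0\cdot\nabla\varphi\Bigr|\le K\norm\varphi_Y\qquad\text{for all }\varphi\in D.
\end{equation}
It holds, for example, if $\divv(A(0,x,u_0)\nabla u_0)\in L^q(\Omega)$.

\begin{theorem}\label{thm:mr}
Let $A$ be admissible and satisfy~\eqref{eq:alpha} for some $\alpha>\frac12$. Let $p,q\in[2,\infty)$ with $\frac2p+\frac nq<2$. Let $f\in L^p(L^q)$, and let $u_0\in W_0^{1,q}(\Omega)\cap C^\gamma(\overline\Omega)$, $\gamma>0$, satisfy~\eqref{eq:initial}. Then the unique weak solution $u$ of~\eqref{eq:qlp} has maximal $L^p(L^q)$-regularity, and
\begin{equation*}
\norm{\partial_tu}_{L^p(L^q)}+\norm{\divv(A(t,x,u)\nabla u)}_{L^p(L^q)}\le C\bigl(\norm f_{L^p(L^q)}+\norm{u_0}_{W^{1,q}}+K\bigr).
\end{equation*}
The constant depends only on $\Omega,T,p,q,\gamma,\lambda,\Lambda,\omega,\alpha,L$ and on upper bounds for $\norm f_{L^p(L^q)}$ and $\norm{u_0}_{C^\gamma}$.
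\end{theorem}
\begin{proof}
Extend $f$ by zero. By Proposition~\ref{prop:existence} and Theorem~\ref{thm:unique}, $u$ extends to a weak solution on $[0,T+1]$. For $t<0$ we redefine $A(t,\cdot,\cdot)=A(0,\cdot,\cdot)$ and put $u(t)=u_0$. Then on $(-3,T+1)$
\begin{equation*}
\partial_tu-\divv F_u=f+\mathbf 1_{\{t<0\}}f_0,\qquad f_0=-\divv(A(0,x,u_0)\nabla u_0).
\end{equation*}
By Proposition~\ref{prop:linear}(a), $u$ is H\"older continuous. Hence the coefficient $A(t,x,u)$ and the coefficients $\overline A$ for $h\in(0,1)$ have a common modulus of continuity. Proposition~\ref{prop:linear}(b), applied to $u-u_0$, gives
\begin{equation*}
G\lesssim\norm f_{L^p(L^q)}+\norm{u_0}_{W^{1,q}}.
\end{equation*}

Fix $h\in(0,1)$ and $\tau\in[-1,T]$. Note that $y(\tau)$ is finite and that $w=D_hu$ vanishes for $t<-h$. Let $g$ be supported in $[-1,\tau]$ with $\norm g_{L^{p'}(L^{q'})}\le1$. We solve
\begin{equation*}
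-\partial_t\phi-\overline A:D^2\phi=g\quad\text{on }(-2,T),\qquad\phi(T)=0
\end{equation*}
by Proposition~\ref{prop:linear}(c). Then $\phi=0$ for $t\ge\tau$. We multiply $\phi$ by a fixed cut-off function in time that equals one on $[-1,\infty)$ and vanishes near $-2$, and we extend it by zero. The new function, again called $\phi$, solves the same equation for $t>-1$ and satisfies $\norm\phi_{\mathbb E}\lesssim1$ uniformly in $h$ and $\tau$.

We test the equation for $w$ with $\phi$. This is allowed by density, since $w$ and $D_hF_u$ lie in $L^p(L^q)$. By the definition of $E_A$,
\begin{equation*}
\iint wg=\iint(D_hf)\phi-\Bigl\langle f_0,\frac1h\int_{-h}^0\phi(t)\,dt\Bigr\rangle-E_A(\nabla\phi).
\end{equation*}
The first term on the right is at most $\norm f_{L^p(L^q)}\norm{\partial_t\phi}_{L^{p'}(L^{q'})}$ in absolute value, and the second is at most $K\sup_t\norm{\phi(t)}_Y$. Taking the supremum over $g$ and using Lemma~\ref{lem:error}, we arrive at
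\begin{equation*}
y(\tau)\le C\bigl(\norm f_{L^p(L^q)}+K\bigr)+C\bigl(2^{m(1/2-\alpha)}+2^m\sigma^{1/2}\bigr)y(\tau)+C2^m\bigl(y(\tau-\sigma)+G\bigr).
\end{equation*}
Choose first $m$ and then $\sigma$ such that the factor in front of $y(\tau)$ is at most $\frac12$. Since $y=0$ on $[-3,-1]$, finitely many steps of length $\sigma$ give
\begin{equation*}
y(T)\lesssim\norm f_{L^p(L^q)}+K+G,
\end{equation*}
uniformly in $h$. Letting $h\to0$ yields the estimate for $\partial_tu$. The estimate for $\divv F_u$ follows from the equation.
\end{proof}

For the equation considered in~\cite{Fac18}, assumption~\eqref{eq:alpha} is void.

\begin{corollary}
Let $A\colon\R\to\R^{n\times n}$ be bounded, uniformly elliptic and uniformly continuous. For all $p,q,f,u_0$ as in Theorem~\ref{thm:mr}, the Dirichlet problem for $\partial_tu-\divv(A(u)\nabla u)=f$, $u(0)=u_0$ has exactly one weak solution, and this solution has maximal $L^p(L^q)$-regularity.
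\end{corollary}

\section{Failure of Uniqueness}\label{sec:nonunique}

In this section we show that uniqueness is lost below the exponent $\frac12$. We fix $n\ge2$ and $\beta\in(0,\frac12)$, and put
\begin{equation*}
\kappa=\frac1{1-\beta}\in(1,2).
\end{equation*}
The restriction $\beta<\frac12$ enters through $\kappa<2$: we need a planar curve of dimension larger than $\kappa$ that is well accessible from both sides.

\begin{lemma}\label{lem:curves}
There are disjoint open sets $U^+,U^-\subset\R^n$, a constant $c\in(0,1]$, and a Borel probability measure $\pi$ on a compact set of pairs $(\Gamma^+,\Gamma^-)$ of $1$-Lipschitz curves $[0,1]\to\R^n$ with the following properties.
\begin{enumerate}
\item $\Gamma^+(0)=\Gamma^-(0)$, and $B(\Gamma^\pm(s),cs)\subset U^\pm$ for all $s\in(0,1]$.
\item The distribution $\mu$ of the common initial point satisfies $\mu(B(x,r))\le Cr^{n-2+\kappa}$ for all $x$ and $r$.
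\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=2$. There is a quasicircle $S$ of Hausdorff dimension larger than $\kappa$~\cite{GV73}. By Frostman's lemma it carries a probability measure $\mu$ as in (b). The two components $U^\pm$ of $\R^2\setminus S$ are uniform domains~\cite{MS79}. In particular, any two points of $U^\pm$ are joined by a curve $\Gamma\colon[0,\ell]\to U^\pm$, parametrized by arc length, with $\dist(\Gamma(s),S)\ge c\min(s,\ell-s)$.

Fix one end point in each of $U^\pm$. After a dilation we may assume that both have distance larger than $2$ from $S$. Let the other end point tend to $z\in S$. The Arzel\`a--Ascoli theorem gives a pair of curves on $[0,1]$ that start at $z$ and satisfy (a). The set of all such pairs with initial point in $S$ is compact in the uniform topology, and taking the initial point maps it continuously onto $S$. Hence $\mu$ is the image of a probability measure $\pi$ on this set.

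For $n>2$ we take $U^\pm\times\R^{n-2}$, the product of $\pi$ with Lebesgue measure on $[0,1]^{n-2}$, and curves that are constant in the new coordinates.
\end{proof}

We now transport mass from $\mu$ into $U^+$ and $U^-$ along these curves.

\begin{proposition}\label{prop:WJ}
There are a function $0\ne W\in C_c^1(\R^n)$ and a vector field $J\in C_c(\R^n;\R^n)$ such that $\nabla W$ and $J$ are $\beta$-H\"older continuous and
\begin{equation*}
\divv J=W,\qquad|J|+|\nabla W|\le C|W|^\beta.
\end{equation*}
\end{proposition}
\begin{proof}
Fix $0\le b\in C_c^\infty(B(0,c))$ with integral one, and put $b_s=s^{-n}b(\cdot/s)$. For almost every $s\in(0,1)$ define
\begin{align*}
\rho_s^\pm(x)&=\int b_s(x-\Gamma^\pm(s))\,d\pi,\\
j_s^\pm(x)&=\int\Bigl(\dot\Gamma^\pm(s)+\frac{x-\Gamma^\pm(s)}s\Bigr)b_s(x-\Gamma^\pm(s))\,d\pi.
\end{align*}
The $\rho_s^\pm$ are probability densities that vanish outside $U^\pm$, and $|j_s^\pm|\le2\rho_s^\pm$. Since $\partial_sb_s(x)=-\divv(s^{-1}x\,b_s(x))$, we have $\partial_s\rho_s^\pm=-\divv j_s^\pm$. Both $\rho_s^+$ and $\rho_s^-$ converge weakly to $\mu$ as $s\to0$. Therefore
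\begin{equation*}
\rho_s^+-\rho_s^-=-\divv\int_0^s(j_r^+-j_r^-)\,dr.
\end{equation*}
We put
\begin{equation*}
W^\pm=\int_0^1s\rho_s^\pm\,ds,\qquad W=W^+-W^-,\qquad J=-\int_0^1\frac{1-s^2}2\,(j_s^+-j_s^-)\,ds.
\end{equation*}
Then $\divv J=W$, and all these functions have compact support. As $U^+$ and $U^-$ are disjoint, $|W|=W^++W^-$. In particular, $W\ne0$.

Only curves that start in $B(x,2s)$ contribute to $\rho_s^\pm(x)$ and $j_s^\pm(x)$. So Lemma~\ref{lem:curves}(b) gives
\begin{equation*}
|\nabla^k\rho_s^\pm|+|\nabla^kj_s^\pm|\lesssim s^{\kappa-2-k}\qquad(k=0,1,2).
\end{equation*}
Since $1<\kappa<2$, we have $\int_0^1\min(s^{\kappa-2},rs^{\kappa-3})\,ds\lesssim r^{\kappa-1}$ for all $r>0$. Hence $J$ and $\nabla W^\pm$ are H\"older continuous of exponent $\kappa-1\ge\beta$.

For every $x$ and every $r>0$ we have
\begin{equation*}
\int_0^1\rho_s^\pm(x)\,ds+|\nabla W^\pm(x)|\lesssim r^{\kappa-1}+\frac{W^\pm(x)}r.
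\end{equation*}
For the integral, split at $s=r$. For the gradient, note that Taylor's formula at distance $r$ in the direction of $-\nabla W^\pm(x)$ and $W^\pm\ge0$ give $0\le W^\pm(x)-r|\nabla W^\pm(x)|+Cr^\kappa$. Choose $r=W^\pm(x)^{1/\kappa}$, or let $r\to0$ if $W^\pm(x)=0$. Since $1-1/\kappa=\beta$, the asserted bound follows.
\end{proof}

To turn fluxes into coefficients we use, for $P\ne0$, the symmetric matrix
\begin{equation}\label{eq:S}
\mathcal S(P,H)=\frac{HP^T+PH^T}{|P|^2}-\frac{(H\cdot P)\,PP^T}{|P|^4},\qquad\mathcal S(P,H)P=H.
\end{equation}
It is smooth in $P$ and linear in $H$.

\begin{theorem}\label{thm:nonunique}
Let $n\ge2$, $\beta\in(0,\frac12)$ and $\eps\in(0,\frac12)$. There are symmetric coefficients $A=A(x,s)$ with $\norm{A-I}_{C^\beta(\R^n\times\R)}\le\eps$ and time-independent data $u_0,f\in C_c^\infty(\Omega)$ such that, for every $T>0$, problem~\eqref{eq:qlp} has uncountably many solutions $u\in C^1(\overline Q)$. For each of them $\divv(A(x,u)\nabla u)$ is continuous on $\overline Q$.
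\end{theorem}
\begin{proof}
After a translation and a dilation we may assume that $W$ and $J$ from Proposition~\ref{prop:WJ} are supported in a ball $B_0\Subset\Omega$. Choose $u_0\in C_c^\infty(\Omega)$ with $\nabla u_0=e_1$ on $B_0$, and let $f=-\Delta u_0$. Fix $\tau_0\in(0,1)$ with $\tau_0\norm{\nabla W}_\infty\le\frac12$. For $\tau\in[0,\tau_0]$ put
\begin{gather*}
\Theta(\tau)=\tau^\beta(\tau_0-\tau),\qquad u^\tau=u_0+\tau W,\\
M(\tau,x)=\mathcal S\bigl(e_1+\tau\nabla W(x),\ \Theta(\tau)J(x)-\tau\nabla W(x)\bigr).
\end{gather*}
Outside $B_0$ we have $M=0$, and on $B_0$ we have $\nabla u^\tau=e_1+\tau\nabla W$. So~\eqref{eq:S} gives, on all of $\R^n$,
\begin{equation}\label{eq:flux}
(I+M(\tau,\cdot))\nabla u^\tau=\nabla u_0+\Theta(\tau)J.
\end{equation}

We claim that $M(\tau,x)$ is a $\beta$-H\"older function of the point $(x,u^\tau(x))$. The $\beta$-H\"older seminorms of $\Theta$ and of $\tau\mapsto\tau$ on $[0,\tau_0]$ are at most $2\tau_0^{1-\beta}$. By Proposition~\ref{prop:WJ},
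\begin{align*}
|M(\tau,x)-M(\tau',x)|&\lesssim\tau_0^{1-\beta}|\tau-\tau'|^\beta\bigl(|J(x)|+|\nabla W(x)|\bigr)\\
&\lesssim\tau_0^{1-\beta}|u^\tau(x)-u^{\tau'}(x)|^\beta.
\end{align*}
Moreover, $|M|\lesssim\tau_0$ and $|M(\tau',x)-M(\tau',y)|\lesssim\tau_0|x-y|^\beta$. The functions $u^{\tau'}$ are uniformly Lipschitz. Altogether,
\begin{equation*}
|M(\tau,x)-M(\tau',y)|\lesssim\tau_0^{1-\beta}\bigl(|x-y|+|u^\tau(x)-u^{\tau'}(y)|\bigr)^\beta.
\end{equation*}
Hence $A(x,u^\tau(x))=I+M(\tau,x)$ defines a $\beta$-H\"older function on a subset of $\R^n\times\R$. We extend the entries of $A-I$ on and above the diagonal by McShane's theorem, preserving their H\"older seminorms and supremum norms, and complete the matrix symmetrically. For small $\tau_0$ this gives $\norm{A-I}_{C^\beta}\le\eps$.

Now let $\tau\colon[0,\infty)\to[0,\tau_0]$ solve $\dot\tau=\Theta(\tau)$, $\tau(0)=0$, and put $u(t)=u^{\tau(t)}$. By~\eqref{eq:flux} and $\divv J=W$,
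\begin{equation*}
\divv(A(x,u)\nabla u)=\Delta u_0+\Theta(\tau)W=-f+\partial_tu.
\end{equation*}
So $u$ solves~\eqref{eq:qlp}. Finally, $1/\Theta$ is integrable near zero. Hence for every $t_0\ge0$ the ordinary differential equation has a solution that vanishes exactly on $[0,t_0]$, and different $t_0\in[0,T)$ give different solutions $u$.
\end{proof}

\begin{remark}
The construction also applies to two related problems. With $\Theta(\tau)=\tau$, all the functions $u^\tau$ solve the elliptic equation $u-\divv(A(x,u)\nabla u)=u_0-\Delta u_0$. With $u_0=0$ and $b(x,\tau W(x))=\Theta(\tau)J(x)-\tau\nabla W(x)$, one obtains a bounded $\beta$-H\"older field $b$ with $b(x,0)=0$ such that $\partial_tu-\Delta u=\divv b(x,u)$ has non-zero solutions with zero data.
\end{remark}

\section{Optimality of the Results}\label{sec:optimal}

In this section we compare the positive and the negative results. For uniqueness, Theorems~\ref{thm:unique} and~\ref{thm:nonunique} settle the whole H\"older scale.

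\begin{corollary}
Let $n\ge2$ and $\alpha,\beta\in(0,1]$. Weak solutions of~\eqref{eq:qlp} are unique for all data and all admissible $A=A(x,s)$ with
\begin{equation*}
|A(x,s)-A(y,r)|\lesssim|x-y|^\alpha+|s-r|^\beta
\end{equation*}
if and only if $\max(\alpha,\beta)\ge\frac12$.
\end{corollary}

The exponent in Theorem~\ref{thm:mr} cannot be taken below $\frac12$ either, even if the coefficients do not depend on time and the solution is unique.

\begin{theorem}\label{thm:nomr}
Let $n\ge1$. There are symmetric admissible coefficients $A=A(x,s)$ that are $\beta$-H\"older continuous for every $\beta<\frac12$, and data $u_0\in C_c^\infty(\Omega)$ and $f\in C(\overline Q)$, such that~\eqref{eq:qlp} has exactly one weak solution $u$, and $\partial_tu\notin L^r(Q)$ for every $r>1$.
\end{theorem}
\begin{proof}
Fix a ball $B_0\Subset\Omega$ and $u_0,\chi_0\in C_c^\infty(\Omega)$ with $\nabla u_0=e_1$ and $\chi_0=1$ on $B_0$. Let $\chi\in C_c^\infty(B_0;[0,1])$ equal one on a smaller ball. For $k\ge k_0$, with $k_0$ large, put
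\begin{equation*}
M_k=2^{k^2},\qquad\eps_k=2^{-k^3},\qquad I_k=(T-2^{1-k},T-2^{-k}).
\end{equation*}
Let $\chi_k\in C_c^\infty(I_k;[0,1])$ be rescaled copies of one function that equals one on the middle half of the interval. Fix $0\le b\in C_c^\infty(-\frac12,\frac12)$ with integral one. Let $V_k$ be the $1$-periodic function with $V_k(0)=0$ and $V_k'(\theta)=\frac12(M_kb(M_k\theta)-1)$ for $|\theta|\le\frac12$. We define
\begin{equation*}
w_k=\eps_k\chi_k(t)\chi(x)V_k\bigl(\eps_k^{-1}t-\eps_k^{-1/2}x_1\bigr),\qquad J_k=-\eps_k^{-1/2}w_ke_1,
\end{equation*}
and $w=\sum_kw_k$, $J=\sum_kJ_k$, $u=u_0+t\chi_0+w$. Differentiation gives
\begin{equation*}
\partial_tw_k=\chi_k\chi V_k'+O(2^k\eps_k),\qquad\divv J_k=\chi_k\chi V_k'+O(\eps_k^{1/2}).
\end{equation*}
So $u$ satisfies $\partial_tu-\divv(\nabla u_0+t\nabla\chi_0+J)=f$ for some $f\in C(\overline Q)$. Further, $\int_Q|\partial_tu|^r\gtrsim2^{-k}M_k^{r-1}$ for large $k$, which is unbounded for every $r>1$.

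The fields $J_k$ and $\nabla w_k$ are $O(M_k\eps_k^{1/2})$, and their derivatives in $(t,x)$ are $O(M_k^2\eps_k^{-1/2})$. Their $C^\beta$-norms are therefore $O(M_k^2\eps_k^{1/2-\beta})$, which is summable for $\beta<\frac12$. Hence
\begin{equation*}
M=\mathcal S(e_1+\nabla w,\,J-\nabla w)
\end{equation*}
is $\beta$-H\"older in $(t,x)$ for all $\beta<\frac12$, and $|M|\le\frac12$ if $k_0$ is large. By~\eqref{eq:S} we have $(I+M)\nabla u=\nabla u_0+t\nabla\chi_0+J$.

Since $V_k'\ge-\frac12$, we have $\partial_tu\ge\frac14$ for $x\in B_0$ and $t\ne T$. Also, $u$ is continuous and $\nabla u$ is bounded. So $t\mapsto u(t,x)$ is a bijection of $\R$ for $x\in B_0$, and its inverse $t(x,s)$ is Lipschitz in $(x,s)$. Put $A(x,s)=I+M(t(x,s),x)$ for $x\in B_0$, and $A=I$ elsewhere. Then $A$ has the claimed regularity and $u$ is a weak solution.

Finally, $A$ is smooth outside the compact set $\{(x,u(T,x)):x\in\supp\chi\}$. For $T'<T$, the graph of $u$ over $[0,T']$ has positive distance from this set. Thus $|A(x,u(t,x))-A(x,s)|\le C_{T'}|u(t,x)-s|$ for all $t\le T'$ and all $s$. As $A$ is bounded, uniqueness follows from Remark~\ref{rem:pair}.
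\end{proof}

It is essential for Theorem~\ref{thm:unique} that the unknown is real. On the circle, the function $u=r(t)e^{ix}$ with $r>0$ solves $\partial_tu-\partial_x(a(|u|)\partial_xu)=e^{ix}$ if and only if $\dot r=1-a(r)r$. For $a(r)=(1-|r-1|^\beta)/r$ near $r=1$, this equation has several solutions with $r(0)=1$, for every $\beta<1$.

Three questions are not answered here. We do not know whether Theorem~\ref{thm:mr} holds for $\alpha=\frac12$ when $A$ is independent of $t$. Our proof of it needs the continuity of $u$, so it does not cover $\frac2p+\frac nq\ge2$. And the coefficients in Theorem~\ref{thm:nonunique} are symmetric matrices; we do not know whether they can be chosen scalar.

\end{document}
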